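\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,microtype,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{corollaryD}{Corollary D}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cont}{\mathfrak c}
\newcommand{\covN}{\operatorname{cov}(\mathcal N)}
\newcommand{\nonN}{\operatorname{non}(\mathcal N)}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\SQp}{\mathrm{SQ}_{p}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
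\newcommand{\fA}{\mathfrak A}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{{\restriction}}
\numberwithin{equation}{section}
\title[Pointwise quotients, CH and Martin's axiom]
{The separable quotient problem for $C_p(K)$\protect\\is independent of ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\raggedbottom
\begin{abstract}
Kania and K\k{a}kol used Jensen's diamond to construct an infinite compact space $K$ for which $C_p(K)$ has no infinite-dimensional Hausdorff separable linear quotient. We obtain such a space from the continuum hypothesis, and also in ccc extensions with arbitrarily large continuum. Our space has the further property that $C(K)$ is a Grothendieck space with no quotient $\ell_\infty$. We then show that some extra hypothesis is necessary. Under Martin's axiom with the negation of CH, and also if the continuum is real-valued measurable, every infinite compact space either carries a finitely supported Josefson--Nissenzweig sequence or contains $\beta\N$. Hence the separable quotient problem for $C_p(K)$, with no restriction on weight, is independent of ZFC, and under Martin's axiom a counterexample exists exactly when CH holds. The same dichotomy answers a question of Koszmider and Shelah on Boolean algebras with the Grothendieck property.
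\end{abstract}
\maketitle

\section{Introduction}

For a compact Hausdorff space $K$, denote by $C_p(K)$ the space of continuous real functions on $K$ with the pointwise topology. Let $\SQp$ be the following assertion.
\begin{quote}
For every infinite compact Hausdorff space $K$, the space $C_p(K)$ has an infinite-dimensional Hausdorff separable linear quotient.
\end{quote}
The question whether $\SQp$ holds is due to K\k{a}kol and \'Sliwa \cite{KS}. By \cite{BKS18}, a counterexample must be an \emph{Efimov space}, that is, it can contain no nontrivial convergent sequence and no copy of $\beta\N$. Kania and K\k{a}kol \cite[Theorem~A]{KK} recently constructed a counterexample from $\diamondsuit_{\omega_1}$. They also proved the positive statement for spaces of weight less than $\covN$, and deduced independence for spaces of weight $\aleph_1$. Their paper leaves open whether CH suffices for a counterexample, whether the example can have the Grothendieck property, whether $\SQp$ itself is consistent, and whether it follows from a real-valued measurable continuum. We answer all four questions affirmatively.

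Throughout, compact spaces are Hausdorff and scalars are real. A space is \emph{crowded} if it has no isolated points. A Banach space is \emph{Grothendieck} if weak-star convergent sequences in its dual converge weakly. We write $\cont=2^{\aleph_0}$.

\begin{theoremA}
Assume CH. There is a separable crowded zero-dimensional compact space $K$, of weight $\aleph_1$ and cardinality $2^{\aleph_1}$, such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $C_p(K)$ has no infinite-dimensional Hausdorff linear quotient that is separable or metrisable;
\item $C(K)$ is a Grothendieck space with no quotient isomorphic to $\ell_\infty$.
\end{enumerate}
Moreover, every model of ZFC has a ccc extension, with the same value of $\cont$, in which such a space exists.
\end{theoremA}

Part (ii) is the conclusion of Talagrand's CH construction \cite{Talagrand}, so the new point is that (i) holds as well. Whether Talagrand's own spaces satisfy (i) is a different question, discussed in \cite{KKTal}.

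The second theorem shows that Theorem~A cannot be proved in ZFC. A \emph{finitely supported Josefson--Nissenzweig sequence}, briefly an \emph{fsJN sequence}, is a weak-star null sequence of finitely supported measures of norm one. As usual, $\covN$ is the least number of null sets covering $2^\N$, and $\nonN$ is the least size of a non-null set. The spaces $(c_0)_p$ and $(\ell_\infty)_p$ carry the topology of $\R^\N$.

\begin{theoremB}
Assume one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item Martin's axiom holds and $\cont>\aleph_1$;
\item $\covN=\cont$ and $\nonN<\cf(\cont)$.
\end{enumerate}
Then every infinite compact space $K$ carries an fsJN sequence or contains a copy of $\beta\N$. Consequently, $C_p(K)$ has a quotient isomorphic to $(c_0)_p$ or to $(\ell_\infty)_p$.
\end{theoremB}

Hypothesis (b) holds in the random real model. The fsJN sequence cannot be replaced by a convergent sequence of points, since Martin's axiom yields Efimov spaces \cite{DS}. The two theorems combine as follows.

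\begin{theoremC}
If ZFC is consistent, then $\SQp$ is independent of ZFC. More precisely:
\begin{enumerate}[label=\textup{(\roman*)}]
\item under Martin's axiom, $\SQp$ is equivalent to the negation of CH;
\item if $\cont$ is real-valued measurable, then $\SQp$ holds;
\item if GCH holds and $\kappa\geqslant\aleph_2$ is regular, then each of $\SQp$ and $\neg\SQp$ holds in some ccc extension with $\cont=\kappa$.
\end{enumerate}
\end{theoremC}

Haydon, Levy and Odell \cite{HLO} proved that, under (a), every nonreflexive Grothendieck space has $\ell_\infty$ as a quotient. For $C(K)$ this places a copy of $\beta\N$ in the dual ball. Koszmider and Shelah \cite[end of Section~2]{KoSh} asked whether it is consistent that every infinite Boolean algebra with the Grothendieck property has an independent family of size $\cont$. This amounts to finding $\beta\N$ in the Stone space itself.

\begin{corollaryD}
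Under either hypothesis of Theorem~B, every infinite compact space $K$ with $C(K)$ Grothendieck contains $\beta\N$. In particular, every infinite Boolean algebra with the Grothendieck property has an independent family of cardinality $\cont$.
\end{corollaryD}

\subsection*{The construction and the removal of diamond}
We keep the geometric scheme of \cite[Sections~5 and~6]{KK}. Closed sets of positive measure are doubled, limits of measures are localised to clopen sets and transported by Borel sections, and compactness produces a pair of points. What changes is the way a sequence of measures on the final space is caught. Under CH its projection to a countable stage becomes known only at a later stage, and by then it may have many lifts. We therefore treat the sequence twice. First, once its supports are known, at a stage $\beta$, we ensure that later coordinates carry no new information over infinitely many of them. Secondly, once its projection to stage $\beta$ is known, we can compute a limit measure at the current stage, and only then do we use a doubled set. Both steps follow from one lemma about generic colourings. It applies to arbitrary Radon measures, which gives the Grothendieck property.

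\subsection*{Relation to earlier work on measures}
The proof of Theorem~B extends a measure step by step for as long as its extension is not unique. This idea comes from \cite{HLO} and from the dichotomy of Krupski and Plebanek \cite{KrPl}. Uniformly distributed sequences and random choices are known sources of fsJN sequences; see \cite{KSZ}, \cite{SZ} and \cite[Theorem~C]{KK}. The passage from measures to independent families, using dependence on countably many coordinates, is in the spirit of Plebanek \cite{Plebanek}. His theorem requires $\cont$ to be a precaliber of measure algebras, and this fails under Martin's axiom. We overcome the failure by using the absence of fsJN sequences a second time, for measures with two-point supports (Lemma~\ref{lem:centred}). The pattern of Theorem~C resembles the solution of the Banach-space problem announced in \cite{OpenAI}, but nothing from that preprint is used.

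Section~\ref{sec:prelim} gives a criterion for the absence of quotients, and Section~\ref{sec:positive} proves Theorem~B. Sections~\ref{sec:generic}--\ref{sec:finish} prove Theorem~A. Theorem~C and Corollary~D are deduced in Section~\ref{sec:consistency}.

\section{Duality and preliminary facts}\label{sec:prelim}

Let $\N=\{0,1,\ldots\}$. For compact $K$, let $M(K)=C(K)'$ be the space of signed Radon measures with the variation norm. Its finitely supported members form the dual $L(K)$ of $C_p(K)$. Push-forward under a map $\pi$ is denoted by $\pi_*$. We call a sequence $(\sigma_n)$ in $M(K)$ \emph{disjoint} if the closed supports of its terms are pairwise disjoint and $0<\inf_n\|\sigma_n\|\leqslant\sup_n\|\sigma_n\|<\infty$.

We use two results of Banakh, K\k{a}kol and \'Sliwa.

\begin{theorem}[\cite{BKS19,BKS18}]\label{thm:bks}
Let $K$ be compact. If $K$ carries an fsJN sequence, then $C_p(K)$ has a quotient isomorphic to $(c_0)_p$. If $K$ contains $\beta\N$, then $C_p(K)$ has a quotient isomorphic to $(\ell_\infty)_p$.
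\end{theorem}

The following is a standard form of the subsequence splitting lemma.

\begin{lemma}\label{lem:kp}
A bounded sequence in $M(K)$ with no weakly convergent subsequence has a subsequence of the form $(\sigma_n+\rho_n)$, where $(\sigma_n)$ is disjoint and $(\rho_n)$ converges weakly.
\end{lemma}
\begin{proof}
The sequence lies in $L_1(\lambda)$ for some Radon probability $\lambda$. By the Kadec--Pe{\l}czy\'nski lemma \cite[Section~5.2]{AK}, a subsequence is the sum of a sequence $(\sigma_n)$ carried by pairwise disjoint Borel sets and a uniformly integrable sequence $(\rho_n)$. Passing to a further subsequence makes $(\rho_n)$ weakly convergent. By inner regularity, we may move a part of norm less than $2^{-n}$ from $\sigma_n$ to $\rho_n$ so that the supports become pairwise disjoint. No subsequence of $(\sigma_n)$ is norm null, so it remains to discard finitely many terms.
\end{proof}

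We shall construct a compact space $K$ with the following property.
\begin{enumerate}[label=\textup{(P)}]
\item For every disjoint sequence $(\sigma_n)$ in $M(K)$ and every countable $\mathcal F\subseteq C(K)$ there are distinct $x,y\in K$ such that $f(x)=f(y)$ whenever $f\in\mathcal F$ or $(\sigma_n(f))_n$ converges.
\end{enumerate}

\begin{lemma}\label{lem:criterion}
Property \textup{(P)} passes to closed subspaces. If $K$ has \textup{(P)}, then $C(K)$ is Grothendieck and $C_p(K)$ has no infinite-dimensional Hausdorff separable or metrisable quotient.
\end{lemma}
\begin{proof}
Given data on a closed set $K'\subseteq K$, extend the functions in $\mathcal F$ to $K$ and apply (P). Every function vanishing on $K'$ is annihilated by all $\sigma_n$, and so takes equal values at $x$ and $y$. This forces $x,y\in K'$. The Tietze theorem now gives (P) for $K'$.

If $C(K)$ is not Grothendieck, some weak-star null sequence has no weakly convergent subsequence. Lemma~\ref{lem:kp} then gives a disjoint sequence $(\sigma_n)$ such that $(\sigma_n(f))$ converges for every $f\in C(K)$. This contradicts (P).

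Let $Q=C_p(K)/Z$ be infinite dimensional, Hausdorff and separable. Its dual $A=\{\mu\in L(K):\mu\res Z=0\}$ is infinite dimensional. The measures in $A$ with no mass at the points of a given finite set form a subspace of finite codimension. Hence $A$ contains a disjoint sequence $(\sigma_n)$. Let $\mathcal F$ be a countable set with dense image in $Q$, and take $x,y$ from (P). Then $\delta_x-\delta_y$ annihilates $Z$, and the induced nonzero continuous functional on $Q$ vanishes on a dense set. This is impossible. Finally, $C_p(K)$ is dense in $\R^K$ and so satisfies the countable chain condition. Its metrisable quotients are therefore separable.
\end{proof}

\section{Independent families and the positive theorem}\label{sec:positive}

In this section we assume (a) or (b) of Theorem~B, and we fix an infinite compact space $K$ \emph{with no fsJN sequence}.

Put $\Lambda=\cont$ in case (a) and $\Lambda=\N$ in case (b). Give $\Omega=2^\Lambda$ its Haar probability $m$. In both cases
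\begin{equation}\label{eq:cover}
\Omega\text{ is not the union of fewer than $\cont$ null sets.}
\end{equation}
In case (b) this is assumed. In case (a), apply Martin's axiom to the compact sets of positive measure, ordered by inclusion; those avoiding a given null set are dense.

Let $S$ be the Stone space of the measure algebra of $\Omega$. We identify that algebra with the clopen algebra of $S$, and write $m$ also for the induced Radon probability on $S$. The space $S$ is extremally disconnected, nonempty open sets have positive measure, and nowhere dense sets are null \cite[Chapter~32]{Fremlin}. We use Gleason's theorem \cite{Gleason} in the following form. If $W$ is an extremally disconnected compact space, $\pi:A\to Y$ is a continuous map of compact spaces and $t:W\to\pi[A]$ is continuous, then $t=\pi\circ r$ for some continuous $r:W\to A$. We call $r$ a \emph{lift} of $t$.

\subsection{Sampling and splitting}

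\begin{lemma}\label{lem:sample}
If $\mathcal E\subseteq C(S)$ and $|\mathcal E|<\cont$, there is a sequence $(w_i)$ in $S$ such that
\[
\frac1n\sum_{i<n}g(w_i)\longrightarrow\int g\,dm\qquad(g\in\mathcal E).
\]
\end{lemma}
\begin{proof}
Take an algebra $\mathfrak B$ of fewer than $\cont$ clopen sets whose step functions uniformly approximate every member of $\mathcal E$. Represent each $B\in\mathfrak B$ by a measurable set $\widetilde B\subseteq\Omega$. Outside fewer than $\cont$ null sets, a point $z\in\Omega$ determines an ultrafilter $\{B\in\mathfrak B:z\in\widetilde B\}$. The measure space $\Omega^\N$ is isomorphic to $\Omega$. By \eqref{eq:cover} and the strong law of large numbers, there is therefore a sequence $(z_i)$ of such points that visits each $\widetilde B$ with limiting frequency $m(B)$. Extend the ultrafilter of $z_i$ to a point $w_i\in S$.
\end{proof}

For the next two lemmas, fix a continuous surjection $\pi:K\to Y$ onto a compact space of weight less than $\cont$, and a continuous map $t:S\to Y$ such that $t_*m$ vanishes on points. For disjoint closed sets $A^0,A^1\subseteq K$, put
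\[
G(A^0,A^1)=\operatorname{int}\,t^{-1}\bigl(\pi[A^0]\cap\pi[A^1]\bigr).
\]
This set is clopen, because $S$ is extremally disconnected. We call such sets \emph{splitting sets}. On $G(A^0,A^1)$, the map $t$ has a lift into $A^0$ and a lift into $A^1$.

\begin{lemma}\label{lem:dense}
The union $O$ of all splitting sets is dense in $S$.
\end{lemma}
\begin{proof}
Suppose that a nonempty clopen set $B$ misses $O$, and let $\lambda=t_*(m|_B)/m(B)$. For $f\in C(K)$ and $y\in Y$, let $\overline f(y)$ and $\underline f(y)$ be the maximum and minimum of $f$ on $\pi^{-1}\{y\}$. Then $\overline f$ is upper semicontinuous and $\underline f$ is lower semicontinuous. The set where they differ is the union, over rationals $p<q$, of the closed sets $\pi[\{f\leqslant p\}]\cap\pi[\{f\geqslant q\}]$. The inverse image of each of these under $t$ meets $B$ in a closed nowhere dense set, which is null. Thus $\overline f=\underline f$ almost everywhere with respect to $\lambda$.

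Apply Lemma~\ref{lem:sample} to $\one_B$ and the functions $\one_B\cdot(u\circ t)$, where $u$ runs through a dense subset of $C(Y)$ of size less than $\cont$. Keep only the terms $w_i$ lying in $B$, and renumber them. Choose $x_i\in K$ with $\pi(x_i)=t(w_i)$, and put $\nu_n=\frac1n\sum_{i<n}\delta_{x_i}$. Then $\pi_*\nu_n\to\lambda$ weak-star. By semicontinuity,
\[
\lambda(\underline f)\leqslant\liminf_n\nu_n(f)\leqslant\limsup_n\nu_n(f)\leqslant\lambda(\overline f)\qquad(f\in C(K)).
\]
Hence $(\nu_n)$ converges weak-star to a probability $\nu$ with $\pi_*\nu=\lambda$. The measure $\nu$ vanishes on points, so it is not a norm limit of finitely supported measures. Thus $(\nu_n)$ is not norm Cauchy, and there are $n_j,n'_j\to\infty$ with $\inf_j\|\nu_{n_j}-\nu_{n'_j}\|>0$. The normalised differences form an fsJN sequence, a contradiction.
\end{proof}

Under Martin's axiom, a splitting set can be made to meet every member of a small filter base.

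\begin{lemma}\label{lem:centred}
Assume \textup{(a)}. Let $\mathcal G$ be a nonempty family of fewer than $\cont$ nonempty clopen subsets of $S$, closed under finite intersections. Then some splitting set meets every member of $\mathcal G$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:dense}, each $G\in\mathcal G$ contains a nonempty clopen subset of $O$. Apply Lemma~\ref{lem:sample} to the indicators of these subsets. We obtain a sequence $(w_i)$ for which all the sets $\{i:w_i\in G\cap O\}$, $G\in\mathcal G$, are infinite. They form a filter base of size less than $\cont$, so Martin's axiom gives an infinite pseudointersection. After passing to a subsequence, we may assume that every $w_i$ lies in $O$ and that every $G\in\mathcal G$ contains all but finitely many $w_i$.

Choose a splitting set $W_i=G(A_i^0,A_i^1)$ containing $w_i$, and lifts $r_i^e:W_i\to A_i^e$ of $t\res W_i$ for $e=0,1$. The points $y_i^e=r_i^e(w_i)$ satisfy $y_i^0\neq y_i^1$. The norm-one measures $\frac12(\delta_{y_i^1}-\delta_{y_i^0})$ are not weak-star null, since $K$ has no fsJN sequence. Hence there are $f\in C(K)$ and numbers $p<q$ such that
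\[
f(y_i^0)<p<q<f(y_i^1)\qquad\text{for infinitely many }i.
\]
Put $A^0=\{f\leqslant p\}$ and $A^1=\{f\geqslant q\}$. For each such $i$, the set
\[
\{w\in W_i:f(r_i^0(w))<p,\ f(r_i^1(w))>q\}
\]
is an open neighbourhood of $w_i$ which $t$ maps into $\pi[A^0]\cap\pi[A^1]$. So $G(A^0,A^1)$ contains $w_i$ for infinitely many $i$, and therefore meets every member of $\mathcal G$.
\end{proof}

\subsection{The recursion}

We shall need Hajnal's free set theorem \cite{Hajnal} for countable sets. It says that if $|\Gamma_0|\geqslant\aleph_2$ and $\varphi(\alpha)\subseteq\Gamma_0\setminus\{\alpha\}$ is countable for each $\alpha\in\Gamma_0$, then some $\Gamma\subseteq\Gamma_0$ with $|\Gamma|=|\Gamma_0|$ satisfies $\varphi(\alpha)\cap\Gamma=\varnothing$ for all $\alpha\in\Gamma$.

\begin{proof}[Proof of Theorem B]
By Theorem~\ref{thm:bks}, it suffices to embed $\beta\N$ in $K$. We construct continuous functions $f_\alpha:K\to[0,1]$ and $g_\alpha:S\to[0,1]$ for $\alpha<\cont$. Writing $\pi_\alpha=(f_\xi)_{\xi<\alpha}$ and $t_\alpha=(g_\xi)_{\xi<\alpha}$, we require that
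\begin{equation}\label{eq:range}
t_\alpha[S]\subseteq\pi_\alpha[K]\subseteq[0,1]^\alpha\qquad(1\leqslant\alpha<\cont).
\end{equation}
The space $K$ has no nontrivial convergent sequence, so it is not scattered. Let $f_0$ map $K$ onto $[0,1]$, and let $g_0\in C(S)\cong L_\infty(\Omega)$ be uniformly distributed on $[0,1]$. This ensures that every $(t_\alpha)_*m$ vanishes on points. At limit ordinals, \eqref{eq:range} is preserved by compactness.

At step $\alpha\geqslant1$ we choose a nonempty splitting set $G_\alpha=G(A_\alpha^0,A_\alpha^1)$ for $\pi_\alpha$ and $t_\alpha$, and a clopen set $b_\alpha\subseteq S$. The rules for these choices are given below. Put $b_\alpha^1=b_\alpha$ and $b_\alpha^0=S\setminus b_\alpha$. Gluing lifts on three clopen pieces gives a lift $r:S\to K$ of $t_\alpha$ with $r[G_\alpha\cap b_\alpha^e]\subseteq A_\alpha^e$ for $e=0,1$. Let $f_\alpha$ equal $e$ on $A_\alpha^e$, and let $g_\alpha=f_\alpha\circ r$. Then \eqref{eq:range} holds at $\alpha+1$, and $g_\alpha=e$ on $G_\alpha\cap b_\alpha^e$.

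We shall arrange that some $\Gamma\subseteq\cont\setminus\{0\}$ of size $\cont$ satisfies
\begin{equation}\label{eq:independent}
\bigcap_{\alpha\in\Delta}\bigl(G_\alpha\cap b_\alpha^{e(\alpha)}\bigr)\neq\varnothing
\qquad(\Delta\subseteq\Gamma\text{ finite},\ e\in\{0,1\}^\Delta).
\end{equation}
By \eqref{eq:range} and compactness, the range of $(f_\alpha)_{\alpha\in\Gamma}:K\to[0,1]^\Gamma$ then contains $\{0,1\}^\Gamma$. This cube contains a copy of $\beta\N$. By Gleason's theorem its embedding lifts to $K$, and the lift is again an embedding.

\emph{Case \textup{(a)}.} Use Lemma~\ref{lem:centred} to choose $G_\alpha$ so that the family $\{G_\xi:1\leqslant\xi\leqslant\alpha\}$ has the finite intersection property. The set $G_\alpha$ has a representative in $\Omega$ depending only on a countable set $\Lambda_\alpha$ of coordinates. Choose $i_\alpha\in\Lambda\setminus\Lambda_\alpha$ different from all earlier $i_\xi$, and let $b_\alpha$ be the class of $\{z\in\Omega:z(i_\alpha)=1\}$. Since $\cont\geqslant\aleph_2$, Hajnal's theorem applies to $\varphi(\alpha)=\{\xi:i_\xi\in\Lambda_\alpha\}$. It gives $\Gamma$ of size $\cont$ with $i_\xi\notin\Lambda_\alpha$ for all $\xi,\alpha\in\Gamma$. The set in \eqref{eq:independent} then has measure $2^{-|\Delta|}\,m(\bigcap_{\alpha\in\Delta}G_\alpha)>0$.

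\emph{Case \textup{(b)}.} Fix $Z\subseteq2^\N$ of size $\nonN$ and outer measure one. Such a set is obtained by closing a non-null set under finite modifications. Fix also a family $(I_\alpha)_{\alpha<\cont}$ of subsets of $\N$ which is independent modulo finite sets. For $z\in2^\N$, let $R_n(z)$ be the set of points whose first disagreement with $z$ is at coordinate $n$. It is one half of the cylinder determined by $z\res n$.

Let $G_\alpha$ be any nonempty splitting set; one exists by Lemma~\ref{lem:dense}. By the Lebesgue density theorem, a representative $\widetilde G_\alpha$ has a density point $z_\alpha\in Z$. Let $b_\alpha$ be the class of $\bigcup_{n\in I_\alpha}R_n(z_\alpha)$. Since $|Z|<\cf(\cont)$, there are $z\in Z$ and $\Gamma$ of size $\cont$ with $z_\alpha=z$ for all $\alpha\in\Gamma$. Given $\Delta$ and $e$, there are arbitrarily large $n$ with $\one_{I_\alpha}(n)=e(\alpha)$ for all $\alpha\in\Delta$. For such $n$, the class of $R_n(z)$ is contained in every $b_\alpha^{e(\alpha)}$, $\alpha\in\Delta$. The relative measure of $\bigcap_{\alpha\in\Delta}\widetilde G_\alpha$ in $R_n(z)$ tends to one. This proves \eqref{eq:independent}.
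\end{proof}

\section{Generic colourings}\label{sec:generic}

We turn to Theorem~A. A \emph{model} will mean a transitive set satisfying ZFC without the power set axiom, together with the statement that every set is countable. Objects on a Cantor cube $X=2^I$, with $I$ countably infinite, are identified with their usual codes. Thus a measure is identified with its restriction to the countable algebra of clopen sets, an open set with the family of its clopen subsets, and a closed set with the code of its complement. The measure of a coded Borel set is absolute for models. So is the emptiness of a closed set, by compactness.

A \emph{colouring} of $X$ is a family $U=(U_k^e)_{k\in\N,\,e\in\{0,1\}}$ of open sets with $U_k^0\cap U_k^1=\varnothing$ for every $k$. A \emph{stem} is a colouring by clopen sets, all but finitely many of which are empty. There are countably many stems. We write $U\subseteq V$ if $U_k^e\subseteq V_k^e$ for all $k$ and $e$.

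A colouring $U$ is \emph{generic over} a model $\fM$ if it has the following two properties.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item For each probability $\lambda\in\fM$ on $X$ there is $k$ with $\lambda(U_k^0\cup U_k^1)<1$.
\item Let $(E_n)$ be pairwise disjoint closed subsets of $X$. For each stem $t$, let $J_t\subseteq\N$ be infinite, and for each $n$ let $u(t,n)\supseteq t$ be a stem. Suppose that these three families belong to $\fM$. Then for every stem $t_0\subseteq U$ there are a stem $t$ with $t_0\subseteq t\subseteq U$ and an index $n\in J_t$ such that
\[
E_n\cap u(t,n)_k^e\subseteq U_k^e\qquad\text{for all }k,e.
\]
\end{enumerate}
Thus (G1) says that a set of positive measure is left uncoloured, while (G2) lets us prescribe the colours on some $E_n$. The construction needs only the following principle.
\begin{enumerate}[label=$(\ast)$]
\item The set $H(\omega_1)$ of hereditarily countable sets is the union of an increasing sequence $(\fM_\alpha)_{\alpha<\omega_1}$ of models, over each of which there is a generic colouring of $2^\N$.
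\end{enumerate}

\begin{proposition}\label{prop:star}
CH implies $(\ast)$. Every model of ZFC has a ccc extension with the same continuum in which $(\ast)$ holds.
\end{proposition}
\begin{proof}
Let $\mathbb P$ consist of the pairs $(t,w)$, where $t$ is a stem on $2^\N$ and $w$ is a finite set of pairs $(k,\lambda)$, with $k\in\N$ and $\lambda$ a probability satisfying $\lambda(t_k^0\cup t_k^1)<1/2$. A condition is strengthened by enlarging both coordinates. Finitely many conditions with the same stem have a common extension, so $\mathbb P$ is $\sigma$-centred. It has size $\cont$.

Let $\fM$ be a model, and let $\mathcal H$ be a filter in $\mathbb P\cap\fM$ meeting every dense set definable over $\fM$ with parameters. Let $U$ be the coordinatewise union of the stems occurring in $\mathcal H$. We check that $U$ is generic over $\fM$.

Given $\lambda\in\fM$, any condition can be extended by adding $(k,\lambda)$ for some $k$ with $t_k^0=t_k^1=\varnothing$. Hence some member of $\mathcal H$ contains such a pair. By directedness, $\lambda(U_k^0\cup U_k^1)\leqslant1/2$. This is (G1).

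Now fix data as in (G2). By compactness, some member of $\mathcal H$ has a stem containing $t_0$. It is therefore enough to extend an arbitrary condition $(t,w)$ with $t\supseteq t_0$ to a condition $(t',w)$ such that $E_n\cap u(t,n)_k^e\subseteq(t')_k^e$ for some $n\in J_t$ and all $k,e$. Since the $E_n$ are disjoint and $w$ is finite, there is $n\in J_t$ such that
\[
\lambda(E_n)<\tfrac12-\lambda(t_k^0\cup t_k^1)\qquad((k,\lambda)\in w).
\]
Some clopen set $W\supseteq E_n$ satisfies the same inequalities. Put $(t')_k^e=t_k^e\cup(W\cap u(t,n)_k^e)$. Then $t'$ is a stem, since $t'\subseteq u(t,n)$, and $(t',w)$ is the required condition.

Under CH, the set $H(\omega_1)$ is the union of an increasing $\omega_1$-sequence of countable elementary submodels. These are transitive, and a suitable filter exists over each of them because only countably many dense sets have to be met.

For the second assertion, iterate $\mathbb P$ with finite support for $\omega_1$ steps. The iteration is ccc and has a dense subset of size $\cont$, so it preserves cardinals and the value of $\cont$. Let $\fM_\alpha$ be $H(\omega_1)$ as computed after $\alpha$ steps. The next step adds a suitable filter over $\fM_\alpha$. Every real, and hence every hereditarily countable set, appears at a countable stage.
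\end{proof}

\section{The inverse system and the successor lemma}\label{sec:system}

From now until the end of Section~\ref{sec:finish} we assume $(\ast)$.

\subsection{The inverse system}
For $1\leqslant\alpha\leqslant\omega_1$, let $X_\alpha=2^{\alpha\times\N}$ and let $\fA_\alpha$ be its clopen algebra. We write $x\res\alpha$ for the projection of a point to $X_\alpha$. A subset of $X_\alpha$ is identified with its inverse image in each later cube, so that the algebras $\fA_\alpha$ increase.

For $1\leqslant\alpha<\omega_1$, recursively choose a model $\fN_\alpha$ from the sequence in $(\ast)$ and a colouring $U_\alpha=(U_{\alpha,k}^e)$ of $X_\alpha$. We require that $\fN_\alpha$ include $\fM_\alpha$ and all earlier $\fN_\xi$, that it contain $\alpha$ and the sequence $(U_\xi)_{1\leqslant\xi<\alpha}$, and that $U_\alpha$ be generic over $\fN_\alpha$. The last requirement can be met because $\fN_\alpha$ contains a bijection between $\alpha\times\N$ and $\N$. Every hereditarily countable set belongs to $\fN_\alpha$ for all sufficiently large $\alpha$. For $1\leqslant\alpha\leqslant\omega_1$, put
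\[
K_\alpha=\{x\in X_\alpha:\ x(\xi,k)=e\text{ whenever }1\leqslant\xi<\alpha\text{ and }x\res\xi\in U_{\xi,k}^e\}.
\]
These sets are closed, and $K_1=X_1$.

For any colouring $V$ of $X_\alpha$, let $a_V:X_\alpha\to X_{\alpha+1}$ extend a point $x$ by the rule
\[
a_V(x)(\alpha,j)=1\iff x\in V_j^1.
\]
This map is Borel, and it is continuous if $V$ is a stem. The map $s_\alpha=a_{U_\alpha}$ sends $K_\alpha$ into $K_{\alpha+1}$. Iterating these maps, we obtain sections $s_{\alpha,\delta}:X_\alpha\to X_\delta$ of the projections, with $s_{\alpha,\delta}[K_\alpha]\subseteq K_\delta$. In particular, $K_\delta$ projects onto $K_\alpha$ for $\alpha\leqslant\delta\leqslant\omega_1$. If $\delta<\omega_1$, then $s_{\alpha,\delta}$ is Borel and is coded in $\fN_\delta$. By the Stone--Weierstrass theorem, every continuous function on $K_{\omega_1}$ factors through some $K_\delta$ with $\delta<\omega_1$.

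\subsection{Stable cluster points}
Fix $1\leqslant\beta<\omega_1$, pairwise disjoint closed sets $E_n\subseteq X_\beta$, and a bounded sequence $(\sigma_n)$ in $M(K_{\omega_1})$ such that $\sigma_n$ is concentrated on $E_n$. We say that these data are \emph{known at} a countable ordinal $\delta\geqslant\beta$ if the sequences $(E_n)$ and $(\sigma_n\res\fA_\beta)$ belong to $\fN_\delta$.

Call a clopen set $C\in\fA_{\omega_1}$ \emph{$n$-simple} if
\[
C\cap E_n\cap K_{\omega_1}=C'\cap E_n\cap K_{\omega_1}\qquad\text{for some }C'\in\fA_\beta.
\]
The $n$-simple sets form an algebra containing $\fA_\beta$, and $\sigma_n(C)=\sigma_n(C')$ for $C,C'$ as above. If $C\in\fA_\delta$ and $\delta\geqslant\beta$, then $K_{\omega_1}$ may be replaced by $K_\delta$ in the definition. Consequently, if the data are known at $\delta$, then
\begin{equation}\label{eq:known}
\{(n,C,\sigma_n(C)):C\in\fA_\delta\text{ is $n$-simple}\}\in\fN_\delta.
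\end{equation}
This holds even though the whole sequence $(\sigma_n\res\fA_\delta)$ need not belong to $\fN_\delta$.

A measure $\mu\in M(X_\delta)$, where $\beta\leqslant\delta<\omega_1$, is a \emph{stable cluster point at} $\delta$ if for every finite $\mathcal C\subseteq\fA_\delta$ and every $\eps>0$ there are infinitely many $n$ such that
\begin{equation}\label{eq:stable}
C\text{ is $n$-simple and }|\sigma_n(C)-\mu(C)|<\eps\qquad(C\in\mathcal C).
\end{equation}
Such a measure is concentrated on $K_\delta$, and it is a weak-star cluster point of the projections of the $\sigma_n$.

Given $k\in\N$, $D\in\fA_\delta$ and a colouring $V$ of $X_\delta$, let $a'_V$ agree with $a_V$ except at coordinate $(\delta,k)$, where
\[
a'_V(x)(\delta,k)=1\iff x\in V_k^1\cup(D\setminus V_k^0).
\]

\begin{lemma}\label{lem:successor}
Suppose that the data are known at $\delta$. Let $\fN_\delta$ contain a sequence $(H_n)$ in $\fA_\beta$ and measures $\mu,\nu\in M(X_\delta)$. Assume that for every finite $\mathcal C\subseteq\fA_\delta$ and $\eps>0$, infinitely many $n$ satisfy both \eqref{eq:stable} and
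\begin{equation}\label{eq:stable2}
|\sigma_n(C\cap H_n)-\nu(C)|<\eps\qquad(C\in\mathcal C).
\end{equation}
Put $U=U_\delta$. Then, for all $k\in\N$ and $D\in\fA_\delta$, the measure
\[
\mu'=(a_U)_*\mu+(a'_U)_*\nu-(a_U)_*\nu
\]
is a stable cluster point at $\delta+1$.
\end{lemma}
\begin{proof}
Fix a finite $\mathcal C\subseteq\fA_{\delta+1}$, $\eps>0$ and $n_0\in\N$. Choose $N>k$ such that no member of $\mathcal C$ depends on a coordinate $(\delta,j)$ with $j\geqslant N$. Choose a stem $t_0\subseteq U$ for which the set
\[
R=\bigcup_{j<N,\ e<2}\bigl(U_j^e\setminus(t_0)_j^e\bigr)
\]
satisfies $(|\mu|+|\nu|)(R)<\eps$.

For a stem $t$ and $C\in\mathcal C$, put $C_t=a_t^{-1}[C]$ and $C'_t=(a'_t)^{-1}[C]$. Both sets belong to $\fA_\delta$. Let $J_t$ consist of those $n\geqslant n_0$ which satisfy \eqref{eq:stable} and \eqref{eq:stable2} for the family $\{C_t,C'_t:C\in\mathcal C\}$. Each $J_t$ is infinite by hypothesis. We may take $\eps$ rational, and then $(J_t)_t\in\fN_\delta$ by \eqref{eq:known}. Define a stem $u=u(t,n)\supseteq t$ by
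\[
u_k^1=t_k^1\cup\bigl((D\cap H_n)\setminus t_k^0\bigr),\qquad
u_j^1=t_j^1\quad(j<N,\ j\neq k),\qquad
u_j^0=X_\delta\setminus u_j^1\quad(j<N),
\]
and $u_j^e=t_j^e$ for $j\geqslant N$. Take $t$ and $n\in J_t$ as given by (G2).

Let $x\in E_n\cap K_{\omega_1}$ and $j<N$. The point $x\res\delta$ lies in one of the sets $u_j^e$, and hence in the corresponding $U_j^e$. So $x(\delta,j)=1$ exactly when $x\res\delta\in u_j^1$. In other words, the coordinates $x(\delta,j)$, $j<N$, are those of $a'_t(x\res\delta)$ if $x\in H_n$, and those of $a_t(x\res\delta)$ otherwise. On $E_n\cap K_{\omega_1}$, each $C\in\mathcal C$ therefore coincides with $(C'_t\cap H_n)\cup(C_t\setminus H_n)$. It follows that $C$ is $n$-simple and that
\[
\sigma_n(C)=\sigma_n(C_t)+\sigma_n(C'_t\cap H_n)-\sigma_n(C_t\cap H_n).
\]
As $n\in J_t$, this number is within $3\eps$ of $\mu(C_t)+\nu(C'_t)-\nu(C_t)$.

Finally, $t_0\subseteq t\subseteq U$. Outside $R$, the set $C_t$ thus agrees with $a_U^{-1}[C]$, and $C'_t$ agrees with $(a'_U)^{-1}[C]$. Hence $|\sigma_n(C)-\mu'(C)|<5\eps$ for all $C\in\mathcal C$. Since $n\geqslant n_0$ and $n_0,\eps$ were arbitrary, the proof is complete.
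\end{proof}

\begin{lemma}\label{lem:persist}
Suppose that the data are known at $\gamma$ and that $\mu\in\fN_\gamma$ is a stable cluster point at $\gamma$. Then $(s_{\gamma,\delta})_*\mu$ is a stable cluster point at $\delta$ whenever $\gamma\leqslant\delta<\omega_1$.
\end{lemma}
\begin{proof}
We argue by induction on $\delta$. The measure $(s_{\gamma,\delta})_*\mu$ belongs to $\fN_\delta$ by absoluteness. So the step from $\delta$ to $\delta+1$ is Lemma~\ref{lem:successor} with $H_n=\varnothing$ and $\nu=0$. At a limit $\delta$, every finite subset of $\fA_\delta$ lies in some $\fA_\xi$ with $\gamma\leqslant\xi<\delta$, and $(s_{\gamma,\delta})_*\mu$ agrees with $(s_{\gamma,\xi})_*\mu$ on that algebra.
\end{proof}

The next consequence requires knowledge of the sets $E_n$ only. It is what allows us to dispense with diamond.

\begin{corollary}\label{cor:freeze}
If $(E_n)\in\fN_\beta$, then for every finite $\mathcal C\subseteq\fA_{\omega_1}$ there are infinitely many $n$ such that all members of $\mathcal C$ are $n$-simple.
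\end{corollary}
\begin{proof}
The notion of an $n$-simple set does not involve the measures. Replace every $\sigma_n$ by zero, and apply Lemma~\ref{lem:persist} with $\gamma=\beta$ and $\mu=0$.
\end{proof}

\section{From cluster points to pairs of points}\label{sec:pairs}

The last step of the following proof is the compactness argument of \cite[Lemma~6.1]{KK}.

\begin{proposition}\label{prop:main}
The space $K_{\omega_1}$ has property \textup{(P)}. Moreover, for every disjoint sequence $(\sigma_n)$ in $M(K_{\omega_1})$ there are disjoint infinite sets $I_0,I_1\subseteq\N$ such that, for every $f\in C(K_{\omega_1})$, the sequences $(\sigma_n(f))_{n\in I_0}$ and $(\sigma_n(f))_{n\in I_1}$ have a common cluster value.
\end{proposition}
\begin{proof}
Fix a disjoint sequence $(\sigma_n)$ and a countable set $\mathcal F\subseteq C(K_{\omega_1})$. Choose clopen sets $H_n$ with $|\sigma_n(H_n)|\geqslant\|\sigma_n\|/3$. Any two supports are separated by a clopen set. Hence there is $\theta<\omega_1$ such that the projections $E_n$ of the supports to $X_\theta$ are pairwise disjoint, all $H_n$ belong to $\fA_\theta$, and all members of $\mathcal F$ factor through $K_\theta$. First choose $\beta\geqslant\theta$ with $(E_n),(H_n)\in\fN_\beta$. Then choose $\gamma\geqslant\beta$ with $(\sigma_n\res\fA_\beta)\in\fN_\gamma$. The data are now known at $\gamma$.

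By Corollary~\ref{cor:freeze} and \eqref{eq:known}, a diagonal argument can be carried out in $\fN_\gamma$. It gives indices $n_0<n_1<\cdots$ such that each $C\in\fA_\gamma$ is $n_i$-simple for all large $i$, and the limits
\[
\mu(C)=\lim_i\sigma_{n_i}(C),\qquad\nu(C)=\lim_i\sigma_{n_i}(C\cap H_{n_i})
\]
exist. These limits are bounded and finitely additive, so they define measures $\mu,\nu\in\fN_\gamma$ concentrated on $K_\gamma$. The choice of the $H_n$ gives $\nu(X_\gamma)\neq0$. The hypotheses of Lemma~\ref{lem:successor} hold at $\gamma$.

Put $I_e=\{n_{2i+e}:i\in\N\}$ for $e=0,1$. Lemma~\ref{lem:persist} applies to each of the two subsequences. For every countable $\delta\geqslant\gamma$, the measure $(s_{\gamma,\delta})_*\mu$ is therefore a stable cluster point of both. Every continuous function factors through some such $K_\delta$, so the second assertion follows.

Apply (G1) to $|\nu|/\|\nu\|$. We obtain $k$ such that the closed set
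\[
F=K_\gamma\setminus(U_{\gamma,k}^0\cup U_{\gamma,k}^1)
\]
satisfies $|\nu|(F)>0$. For $z\in F$, let $r^e(z)$ be the point $s_\gamma(z)$ with its coordinate $(\gamma,k)$ set equal to $e$. Both points lie in $K_{\gamma+1}$, and $r^0(z)=s_\gamma(z)$. By Lemma~\ref{lem:successor}, for each $D\in\fA_\gamma$ the measure
\[
\mu_D=(s_\gamma)_*\mu+(r^1_*-r^0_*)(\nu|_{F\cap D})
\]
is a stable cluster point at $\gamma+1$. It belongs to $\fN_{\gamma+1}$. By Lemma~\ref{lem:persist}, $(s_{\gamma+1,\delta})_*\mu_D$ is a stable cluster point at every countable $\delta>\gamma$.

Let $\mathcal Z$ be the set of all $f\in C(K_{\omega_1})$ for which $(\sigma_n(f))$ converges. Take $f_1,\ldots,f_l\in\mathcal Z$, and regard them as functions on one space $K_\delta$ with $\gamma<\delta<\omega_1$. All cluster points take the same value at $f_j$. Comparing $\mu_D$ with $\mu_\varnothing$, we get
\[
\int_{F\cap D}h_j\,d\nu=0\quad(D\in\fA_\gamma),\qquad\text{where }
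h_j=f_j\circ s_{\gamma+1,\delta}\circ r^1-f_j\circ s_{\gamma+1,\delta}\circ r^0.
\]
A Radon measure on $X_\gamma$ vanishing on clopen sets is zero. Hence each bounded Borel function $h_j$ vanishes $|\nu|$-almost everywhere on $F$, and some $z\in F$ satisfies $h_1(z)=\dots=h_l(z)=0$. Extend $s_{\gamma+1,\delta}(r^0(z))$ and $s_{\gamma+1,\delta}(r^1(z))$ to points of $K_{\omega_1}$. The resulting pair is not separated by $f_1,\ldots,f_l$, and it belongs to the compact set
\[
\{(x,y)\in K_{\omega_1}^2:x\res\gamma=y\res\gamma,\ x(\gamma,k)=0,\ y(\gamma,k)=1\}.
\]
By the finite intersection property, this set contains a pair $(x,y)$ separated by no member of $\mathcal Z$. The two points are distinct. They are not separated by $\mathcal F$ either, because $\gamma\geqslant\theta$. This proves (P).
\end{proof}

\section{Proof of Theorem A}\label{sec:finish}

\begin{proof}[Proof of Theorem A]
By Proposition~\ref{prop:star}, it is enough to obtain the space from $(\ast)$. Use Zorn's lemma to choose a closed set $K\subseteq K_{\omega_1}$ which is minimal among those projecting onto the Cantor set $X_1$. Choose one point of $K$ above each member of a countable dense subset of $X_1$. By minimality these points are dense, so $K$ is separable. Removing an isolated point would leave a closed set that still projects onto $X_1$, so $K$ is crowded.

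Proposition~\ref{prop:main} and Lemma~\ref{lem:criterion} give (i) and the Grothendieck property. Suppose that $T:C(K)\to\ell_\infty$ is a bounded linear surjection, and let $\mu_n\in M(K)$ be its coordinate functionals. No subsequence of $(\mu_n)$ is weak-star convergent. After passing to a subsequence, Lemma~\ref{lem:kp} gives $\mu_n=\sigma_n+\rho_n$, with $(\sigma_n)$ disjoint and $\rho_n\to\rho$ weakly. Take $I_0,I_1$ from Proposition~\ref{prop:main}. By surjectivity, some $f\in C(K)$ satisfies $\mu_n(f)=e$ for $n\in I_e$, $e=0,1$. Then $\sigma_n(f)\to e-\rho(f)$ along $I_e$. Extending $f$ to $K_{\omega_1}$, we contradict the existence of a common cluster value. This proves (ii).

By (P), applied to point masses, $K$ has no nontrivial convergent sequence. Hence it is not metrisable, and its weight is $\aleph_1$. Since $K$ is crowded, it also follows that every point has uncountable character. The \v Cech--Posp\'i\v sil theorem \cite[3.12.11]{Engelking} gives $|K|\geqslant2^{\aleph_1}$, and $K\subseteq X_{\omega_1}$ gives the opposite inequality.
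\end{proof}

\section{Relative consistency and the continuum}\label{sec:consistency}

The continuum is \emph{real-valued measurable} if there is a probability on all subsets of $\cont$ that vanishes on singletons and is additive for unions of fewer than $\cont$ disjoint sets. The next lemma is classical.

\begin{lemma}\label{lem:rvm}
If $\cont$ is real-valued measurable, then hypothesis \textup{(b)} of Theorem~B holds.
\end{lemma}
\begin{proof}
Let $\nu$ be a witnessing probability, and let $m$ be the Haar probability on $2^\N$. The equality $\covN=\cont$ is proved, for example, in \cite[Lemma~10.2]{KK}. Sets of size less than $\cont$ are $\nu$-null, so $\cont$ is regular by additivity. It remains to show that $\nonN<\cont$.

Otherwise enumerate $2^\N$ as $(x_\xi)_{\xi<\cont}$, and choose open sets $O_\xi\supseteq\{x_\eta:\eta<\xi\}$ with $m(O_\xi)<1/2$. Each $x$ belongs to $O_\xi$ for $\nu$-almost every $\xi$. By countable additivity, $x$ lies in a basic cylinder $B$ with $\nu\{\xi:B\subseteq O_\xi\}>3/4$. Finitely many such cylinders $B_1,\ldots,B_l$ partition $2^\N$. Then
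\[
\frac12\geqslant\int m(O_\xi)\,d\nu(\xi)\geqslant\sum_{j=1}^l m(B_j)\,\nu\{\xi:B_j\subseteq O_\xi\}>\frac34,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem C]
The spaces $(c_0)_p$ and $(\ell_\infty)_p$ are infinite dimensional, separable and metrisable. Hence either hypothesis of Theorem~B implies $\SQp$. Part (i) now follows from Theorems~A and~B, and part (ii) from Lemma~\ref{lem:rvm}. For (iii), the standard ccc forcing for Martin's axiom with $\cont=\kappa$ \cite[Chapter~16]{Jech} gives $\SQp$. Following it with the ccc forcing from Theorem~A gives $\neg\SQp$ and keeps $\cont=\kappa$. Since GCH is consistent relative to ZFC, independence follows.
\end{proof}

\begin{proof}[Proof of Corollary D]
An fsJN sequence lies in the closed subspace $\ell_1(K)$ of $M(K)$, which has the Schur property. It is therefore not weakly null. If $C(K)$ is Grothendieck, there is no such sequence, and Theorem~B gives a copy of $\beta\N$ in $K$. When $K$ is the Stone space of a Boolean algebra, that algebra consequently maps homomorphically onto $\mathcal P(\N)$. Preimages of an independent family of size $\cont$ in $\mathcal P(\N)$ are independent.
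\end{proof}

\begin{remark}
In case (a) of Theorem~B, the inequality $\cont>\aleph_1$ is used only in the application of Hajnal's theorem, and Theorem~A shows that it cannot be omitted. Outside Martin's axiom we do not have a set-theoretic statement equivalent to $\SQp$. In particular, our arguments do not decide $\SQp$ in the Cohen model, and they do not decide whether an Efimov space exists in ZFC.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AK} F.~Albiac and N.~J.~Kalton, \emph{Topics in Banach Space Theory}, Graduate Texts in Mathematics 233, Springer, 2006.

\bibitem{BKS18} T.~Banakh, J.~K\k{a}kol and W.~\'Sliwa, \emph{Metrizable quotients of $C_p$-spaces}, Topology Appl. \textbf{249} (2018), 95--102.

\bibitem{BKS19} T.~Banakh, J.~K\k{a}kol and W.~\'Sliwa, \emph{Josefson--Nissenzweig property for $C_p$-spaces}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. \textbf{113} (2019), 3015--3030.

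\bibitem{DS} A.~Dow and S.~Shelah, \emph{An Efimov space from Martin's Axiom}, Houston J. Math. \textbf{39} (2013), 1423--1435.

\bibitem{Engelking} R.~Engelking, \emph{General Topology}, 2nd ed., Heldermann, 1989.

\bibitem{Fremlin} D.~H.~Fremlin, \emph{Measure Theory, Vol.~3: Measure Algebras}, Torres Fremlin, 2002.

\bibitem{Gleason} A.~M.~Gleason, \emph{Projective topological spaces}, Illinois J. Math. \textbf{2} (1958), 482--489.

\bibitem{Hajnal} A.~Hajnal, \emph{Proof of a conjecture of S.~Ruziewicz}, Fund. Math. \textbf{50} (1961), 123--128.

\bibitem{HLO} R.~Haydon, M.~Levy and E.~Odell, \emph{On sequences without weak$^*$ convergent convex block subsequences}, Proc. Amer. Math. Soc. \textbf{100} (1987), 94--98.

\bibitem{Jech} T.~Jech, \emph{Set Theory}, 3rd millennium ed., Springer, 2003.

\bibitem{KS} J.~K\k{a}kol and W.~\'Sliwa, \emph{Efimov spaces and the separable quotient problem for spaces $C_p(K)$}, J. Math. Anal. Appl. \textbf{457} (2018), 104--113.

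\bibitem{KSZ} J.~K\k{a}kol, D.~Sobota and L.~Zdomskyy, \emph{Grothendieck $C(K)$-spaces and the Josefson--Nissenzweig theorem}, Fund. Math. \textbf{263} (2023), 105--131.

\bibitem{KKTal} T.~Kania and J.~K\k{a}kol, \emph{Talagrand compacta, 2DCP, and pointwise quotients}, arXiv:2607.06808.

\bibitem{KK} T.~Kania and J.~K\k{a}kol, \emph{Separable quotients of pointwise function spaces and relative consistency}, arXiv:2609.19351.

\bibitem{KoSh} P.~Koszmider and S.~Shelah, \emph{Independent families in Boolean algebras with some separation properties}, Algebra Universalis \textbf{69} (2013), 305--312.

\bibitem{KrPl} M.~Krupski and G.~Plebanek, \emph{A dichotomy for the convex spaces of probability measures}, Topology Appl. \textbf{158} (2011), 2184--2190.

\bibitem{OpenAI} OpenAI, \emph{Relative independence of the separable quotient problem}, preprint, 23 September 2026.

\bibitem{Plebanek} G.~Plebanek, \emph{Nonseparable Radon measures and small compact spaces}, Fund. Math. \textbf{153} (1997), 25--40.

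\bibitem{SZ} D.~Sobota and L.~Zdomskyy, \emph{Convergence of measures after adding a real}, Arch. Math. Logic \textbf{63} (2024), 135--162.

\bibitem{Talagrand} M.~Talagrand, \emph{Un nouveau $C(K)$ qui poss\`ede la propri\'et\'e de Grothendieck}, Israel J. Math. \textbf{37} (1980), 181--191.

\end{thebibliography}
\end{document}
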